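# A Bogomolny Bound for Gravitating Monopoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogomolny's inequality bounds the energy of a monopole in flat space by its charge. We prove an analogue for the ADM mass in minimally coupled Einstein–Yang–Mills–Higgs theory, with no symmetry assumptions. If $\alpha=\sqrt{4\pi G_N}\,v$ is the Higgs expectation value in gravitational units, then gravity multiplies the flat bound by $\sin(\alpha)/\alpha$ for $\alpha\le\pi/2$, and by $1/\alpha$ for $\alpha\ge\pi/2$. We show that this factor is optimal for every $\alpha$. We also solve the equations for gravitating magnetic bags of arbitrary shape, and prove that such bags exist precisely when $\alpha<\pi/2$. This settles questions of Bolognesi.

## 1 Introduction

The $\mathrm{SU}(2)$ Yang–Mills–Higgs model has solitons, called monopoles, which carry an integer charge $k$. Much of their theory rests on Bogomolny's inequality [3], which says that the energy is at least $4\pi v|k|/e$. Here $v$ is the Higgs expectation value and $e$ is the gauge coupling. General relativity has an inequality of the same kind, due to Gibbons and Hull [14]: under a suitable energy condition, no Einstein–Maxwell field is lighter than the extremal black hole of the same charge. See [2, 8, 13] for extensions, and [21, 23] for recent work.

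When the Yang–Mills–Higgs model is coupled to gravity, a new parameter $\alpha=\sqrt{4\pi G_N}\,v$ appears, and neither inequality survives. Gravitational binding takes the mass below Bogomolny's value, and for small $\alpha$ a monopole is much lighter than an extremal black hole. Numerical work shows that the spherical monopole of charge one ceases to exist at a critical coupling [6, 20, 22], which is $\alpha\approx1.40$ when the Higgs potential vanishes. With vanishing potential, the mass per unit charge of axially symmetric multimonopoles is found to decrease with the charge [17].

There have been several attempts to find a replacement for Bogomolny's inequality. Van Nieuwenhuizen, Wilkinson and Perry [27] obtained a positive lower bound within the spherical ansatz. Gibbons [12] proved a bound without symmetry, but for the integral of the energy density, which is not the ADM mass. Gibbons, Kastor, London, Townsend and Traschen [15] bounded the ADM mass by the monopole charge after adding a Maxwell field and a non-minimal coupling to the theory. The minimally coupled theory is not a truncation of supergravity, and the review [28, Section 7.2.6] records that it has no Bogomolny bound.

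Related questions arise at large charge, where monopoles are modelled by magnetic bags [4]. Rigorous results on this approximation in flat space can be found in [25, 26]. Bolognesi [5] studied spherical gravitating bags and found numerically that they become black holes at $\alpha=\pi/2$. He asked for an explanation of this value, and whether bags of other shapes survive the coupling to gravity. He also conjectured that the mass of a single monopole is never less than the mass per unit charge of a bag.

In this article we show that the minimally coupled theory does have a topological mass bound, and we find its best constant. The ADM mass $\mathcal M$ of any asymptotically flat initial data set satisfies
$$
\mathcal M\ \ge\ \frac{4\pi v}{e}\,|k|\,\frac{\sin(\min\{\alpha,\pi/2\})}{\alpha}. \tag{1.1}
$$
Theorem 3.2 proves this for any compact gauge group and any non-negative potential, allowing for electric charge, momentum and horizons. Theorem 4.3 shows that the constant cannot be improved when the potential vanishes. In that case the Gibbons–Hull inequality therefore holds exactly when $\alpha\ge\pi/2$. Theorems 3.3 and 5.1 answer Bolognesi's three questions.

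Section 2 fixes conventions and states the positive mass theorems that we use. The bound is proved in Section 3. In Section 4 we construct smooth initial data that come close to attaining it. Section 5 treats static bags, and Section 6 describes what remains open.

## 2 Initial data and positive mass theorems

This section contains only definitions and known results.

### 2.1 Einstein–Yang–Mills–Higgs initial data

Let $G$ be a compact Lie group, with an invariant inner product on its Lie algebra $\mathfrak g$. For $G=\mathrm{SU}(2)$ we take $\langle X,Y\rangle=-2\operatorname{tr}(XY)$. We measure lengths in units of $\sqrt{4\pi G_N}/e$ and rescale the fields so that the lagrangian is
$$
\frac1{16\pi}\Bigl(R^{(4)}-\langle F_{\mu\nu},F^{\mu\nu}\rangle-2\langle D_\mu\Phi,D^\mu\Phi\rangle-4V(\Phi)\Bigr).
$$
Here $\Phi$ is an adjoint Higgs field and $V\ge0$ is a smooth invariant function.

Let $(M,g)$ be a connected oriented riemannian 3-manifold, which is the union of a compact set and one end diffeomorphic to the exterior of a ball. An initial data set on $(M,g)$ consists of a symmetric tensor $K$, a connection $A$ on a principal $G$-bundle, an adjoint-valued 1-form $E$, and adjoint-valued functions $\Phi$ and $\Pi$. The fields $E$ and $\Pi$ are the electric field and the covariant time derivative of $\Phi$. All fields are smooth. We put $B=\star F$ and identify 1-forms with vectors. The data must satisfy the constraints
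$$
\begin{aligned}
R+(\operatorname{tr}K)^2-|K|^2&=2\bigl(|E|^2+|B|^2+|D\Phi|^2+|\Pi|^2\bigr)+4V,\\
\operatorname{div}\bigl(K-(\operatorname{tr}K)g\bigr)&=2\langle E\times B\rangle+2\langle\Pi,D\Phi\rangle,\\
D^iE_i&=[\Pi,\Phi],
\end{aligned} \tag{2.1}
$$
where $\langle E\times B\rangle_i=\epsilon_{ijl}\langle E^j,B^l\rangle$. The Bianchi identity reads $D^iB_i=0$.

We call the data *admissible* if the following conditions hold.

1. The right-hand side of the first equation in (2.1) is integrable, and $|\Phi|\to\alpha>0$ at infinity.
2. For some $\eta\in(\frac12,1)$ and all $j\le4$,
$$
\partial^j(g-\delta)=O(r^{-\eta-j}),\qquad \partial^jK=O(r^{-1-\eta-j}),
$$
$$
|D^jE|+|D^jB|=O(r^{-2-j}),\qquad |D^j\Phi|=O(r^{-j}).
$$
3. The boundary $\partial M$ is empty or weakly outer trapped. The latter means that $H+\operatorname{tr}_{\partial M}K\le0$, where $H$ is the mean curvature for the normal pointing into $M$.

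We write $m$ and $P$ for the ADM energy and momentum. The mass in physical units is $\mathcal M=(4\pi v/e)\,m/\alpha$. The magnetic and electric charges are
$$
k=\frac1{4\pi\alpha}\lim_{r\to\infty}\int_{S_r}\langle\Phi,B\rangle\cdot dS,\qquad
q=\frac1{4\pi\alpha}\lim_{r\to\infty}\int_{S_r}\langle\Phi,E\rangle\cdot dS .
$$
The limits exist because the two vector fields have integrable divergences $\langle D\Phi,B\rangle$ and $\langle D\Phi,E\rangle$. For $\mathrm{SU}(2)$, the number $k$ is up to sign the degree of $\Phi$ at infinity. In these units the flat Bogomolny energy is $\alpha|k|$, and an extremal black hole has mass $\sqrt{k^2+q^2}$.

### 2.2 Positive mass theorems

We use the Gibbons–Hull inequality [13, 14] in the form given in [8, Theorem 2.1]; see also [2]. The vector fields in this statement are not required to solve any field equation.

**Theorem 2.1.** *Let $(M,g,K)$ be as above. Let $\mathcal E$ and $\mathcal B$ be smooth vector fields with integrable divergences, whose derivatives of order $j\le4$ are $O(r^{-2-j})$. Denote their fluxes at infinity by $4\pi Q_{\mathcal E}$ and $4\pi Q_{\mathcal B}$, and define*
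$$
\begin{aligned}
16\pi\mu&=R+(\operatorname{tr}K)^2-|K|^2-2|\mathcal E|^2-2|\mathcal B|^2, & 4\pi\sigma_{\mathcal E}&=\operatorname{div}\mathcal E,\\
8\pi J&=\operatorname{div}\bigl(K-(\operatorname{tr}K)g\bigr)-2\,\mathcal E\times\mathcal B, & 4\pi\sigma_{\mathcal B}&=\operatorname{div}\mathcal B .
\end{aligned}
$$
*If $\mu$ is integrable and*
$$
\mu\ge\sqrt{|J|^2+\sigma_{\mathcal E}^2+\sigma_{\mathcal B}^2}, \tag{2.2}
$$
*then $m\ge\sqrt{|P|^2+Q_{\mathcal E}^2+Q_{\mathcal B}^2}$.*

To discuss equality we also need the standard conformal reduction to zero scalar curvature; see [18, Chapter 3 and Appendix A]. Suppose that $\partial M$ is empty and that $R\ge0$ is integrable. Then $8\Delta u=Ru$ has a positive solution with $\partial^j(u-1)=O(r^{-\eta-j})$ for $j\le2$. The metric $\hat g=u^4g$ is scalar-flat, and its mass $\hat m$ satisfies
$$
m=\hat m+\frac1{16\pi}\int_M\bigl(8|du|^2+Ru^2\bigr). \tag{2.3}
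$$
The riemannian positive mass theorem [1, 24, 29] says that $\hat m\ge0$, with equality only if $(M,\hat g)$ is euclidean space.

## 3 The mass bound

We shall apply Theorem 2.1 to vector fields built from the non-abelian data. In [15] the monopole density is the source of an independent Maxwell field, which brings its own energy. Here the energy of $\mathcal E$ and $\mathcal B$ has to be taken from that of the Yang–Mills field, and this determines the constant in the bound.

### 3.1 Auxiliary Maxwell fields

Let $\Psi\colon\mathfrak g\to\mathfrak g$ be a smooth equivariant map, and set
$$
\mathcal E=\langle\Psi(\Phi),E\rangle,\qquad \mathcal B=\langle\Psi(\Phi),B\rangle .
$$
Equivariance gives $[\Psi(\Phi),\Phi]=0$. The Gauss constraint and the Bianchi identity therefore imply
$$
\operatorname{div}\mathcal E=\langle D\Psi(\Phi),E\rangle,\qquad \operatorname{div}\mathcal B=\langle D\Psi(\Phi),B\rangle . \tag{3.1}
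$$
The second identity is an instance of the fact that pullback of equivariant forms commutes with differentials [10, Proposition 2.1]. It supplies many densities for the same charge, and we are free to choose among them.

We choose
$$
\Psi(X)=\frac{\sin(c|X|)}{|X|}\,X,\qquad c=\min\Bigl\{1,\frac{\pi}{2\alpha}\Bigr\}. \tag{3.2}
$$
The relevant properties of $W(\rho)=\sin(c\rho)$ are $W^2+W'^2\le1$ and $|W|\le\rho$. The first is familiar from the fake superpotentials used for spherical black holes [7], [16, Appendix A]. The second controls the charged components of the gauge field.

The map (3.2) is smooth and 1-Lipschitz. Hence $\mathcal E$ and $\mathcal B$ have the decay and integrability required in Theorem 2.1. Since $|\Phi|\to\alpha$ and $E,B=O(r^{-2})$, their charges are
$$
Q_{\mathcal E}=q\sin(c\alpha),\qquad Q_{\mathcal B}=k\sin(c\alpha). \tag{3.3}
$$

### 3.2 The energy condition

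Condition (2.2) will follow from an elementary inequality.

**Lemma 3.1.** *For all $e,b,x\in\mathbb R^3$ and $p\in\mathbb R$,*
$$
|e\times b+px|^2+(x\cdot e)^2+(x\cdot b)^2\le\tfrac14\bigl(|e|^2+|b|^2+|x|^2+p^2\bigr)^2 .
$$

*Proof.* Both sides are unchanged when $e+\mathrm ib$ is multiplied by a phase. We may therefore assume that $e\perp b$ and $|e|\ge|b|$. Choose oriented axes in which $e=(|e|,0,0)$ and $b=(0,|b|,0)$. The left-hand side is then
$$
|e|^2|b|^2+2|e||b|\,p\,x^3+p^2|x|^2+|e|^2(x^1)^2+|b|^2(x^2)^2,
$$
where $x^i$ are the components of $x$. Use $2|e||b|\,p\,x^3\le|e|^2(x^3)^2+|b|^2p^2$ in the second term and $|b|\le|e|$ in the last. The sum is at most $(|e|^2+p^2)(|b|^2+|x|^2)$, and the arithmetic–geometric mean inequality completes the proof. ∎

Fix a point of $M$ and put $\rho=|\Phi|$. Choose an orthonormal basis $I_a$ of the adjoint fibre with $\Phi=\rho I_1$. If $\rho=0$, any orthonormal basis will do. Let $E_a$, $B_a$, $x_a$ and $p_a$ be the components of $E$, $B$, $D\Phi$ and $\Pi$ in this basis, and define
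$$
\begin{aligned}
e_1&=\cos(c\rho)E_1, & b_1&=\cos(c\rho)B_1, & s_1&=c,\\
e_a&=E_a, & b_a&=B_a, & s_a&=\sin(c\rho)/\rho\qquad(a\ge2).
\end{aligned}
$$
At $\rho=0$ we set $s_a=c$. In all cases $|s_a|\le c\le1$.

We have $\mathcal E=\sin(c\rho)E_1$ and $\mathcal B=\sin(c\rho)B_1$. The derivative of $\Psi$ has eigenvalue $c\cos(c\rho)$ along $I_1$, and eigenvalue $s_a$ along $I_a$ for $a\ge2$. Equations (2.1) and (3.1) now give
$$
\begin{aligned}
4\pi\mu&=V+\tfrac12\sum_a\bigl(|e_a|^2+|b_a|^2+|x_a|^2+p_a^2\bigr),\\
4\pi\,(J,\sigma_{\mathcal E},\sigma_{\mathcal B})&=\sum_a\bigl(e_a\times b_a+p_ax_a,\ s_a\,x_a\cdot e_a,\ s_a\,x_a\cdot b_a\bigr).
\end{aligned} \tag{3.4}
$$
Lemma 3.1 and the triangle inequality in $\mathbb R^5$ imply (2.2). Also $\mu$ is integrable, since it lies between zero and the energy density. Theorem 2.1 and (3.3) therefore yield our main result.

**Theorem 3.2.** *For any compact group $G$ and any potential $V\ge0$, every admissible initial data set satisfies*
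$$
m\ \ge\ \sqrt{|P|^2+\sin^2\bigl(\min\{\alpha,\pi/2\}\bigr)\,(k^2+q^2)} .
$$

### 3.3 Purely magnetic data

We call initial data *purely magnetic* if $K$, $E$ and $\Pi$ vanish. The time slices of static monopoles are of this kind. For such data without boundary, the bound comes from a sum of squares, as it does in flat space.

Let $u$ be as in (2.3), and put $w=u^2$. Then
$$
m=\hat m+\frac1{8\pi}\int_Mw\bigl(|d\log w|^2+|B|^2+|D\Phi|^2+2V\bigr),
$$
while the divergence theorem applied to $w\mathcal B$ gives
$$
k\sin(c\alpha)=\frac1{4\pi}\int_Mw\bigl(d\log w\cdot\mathcal B+\operatorname{div}\mathcal B\bigr).
$$
Subtracting, and using (3.4), we obtain
$$
m-k\sin(c\alpha)=\hat m+\frac1{8\pi}\int_Mw\Bigl(|d\log w-\mathcal B|^2+\sum_a\bigl(|b_a-s_ax_a|^2+(1-s_a^2)|x_a|^2\bigr)+2V\Bigr). \tag{3.5}
$$

**Theorem 3.3.** *Every purely magnetic admissible data set with $\partial M=\varnothing$ and $k\ne0$ satisfies*
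$$
m>|k|\sin\bigl(\min\{\alpha,\pi/2\}\bigr).
$$

*Proof.* Choose the orientation so that $k>0$, and suppose that equality holds. Every term on the right of (3.5) must then vanish. In particular $\hat g=w^2g$ is the euclidean metric on $\mathbb R^3$, and $d\log w=\mathcal B$. We shall show that $D\Phi=0$. This is a contradiction, because $4\pi\alpha k=\int_M\langle D\Phi,B\rangle$.

If $\alpha>\pi/2$, then $|s_a|<1$ for every $a$, so $D\Phi=0$ at once.

Suppose that $\alpha\le\pi/2$, so that $c=1$. On the open set $U=\{\Phi\neq0\}$ we have $x_a=0$ for $a\ge2$. Thus $I_1=\Phi/\rho$ is parallel there. We also have $\cos\rho\,B_1=x_1=d\rho$ and $d\log w=\sin\rho\,B_1$, so $d(w\cos\rho)=0$ on $U$. At a zero of $\Phi$, both of the smooth functions $w$ and $\cos|\Phi|$ have zero derivative. Hence
$$
w\cos\rho=\cos\alpha\qquad\text{on }M .
$$
If $\alpha=\pi/2$, this forces $\rho\equiv\pi/2$, and again $D\Phi=0$.

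If $\alpha<\pi/2$, it gives $B_1=w\,d\rho/\cos\alpha$ on $U$. Since $I_1$ is parallel, the Bianchi identity says that $\operatorname{div}_g(w\,d\rho)=0$. In other words, $\rho$ is harmonic on $U$ for the euclidean metric $\hat g$. Working in that metric, consider the smooth tensor
$$
T_{ij}=\langle D_i\Phi,D_j\Phi\rangle-\tfrac12|D\Phi|^2\delta_{ij}.
$$
On $U$ it is the stress tensor of the harmonic function $\rho$, and on the interior of $M\setminus U$ it is zero. So $\partial_jT_{ij}=0$ on a dense set, and hence everywhere.

The tensor $T$ is integrable, because $w$ is bounded above and below by positive constants. Test $\partial_jT_{ij}=0$ against $x^i\zeta(x/L)$, where $\zeta$ is a cutoff function equal to 1 near the origin, and let $L\to\infty$. This gives $0=\int\operatorname{tr}T=-\frac12\int|D\Phi|^2$, as required. ∎

## 4 Initial data of small mass

In this section $G=\mathrm{SU}(2)$ and $V=0$. We fix an integer $k\ge1$ and a real number $q$, and write $\ell=\sqrt{k^2+q^2}$. We shall construct smooth data on $\mathbb R^3$ with these charges. The letter $C$ denotes constants that depend at most on $\alpha$.

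### 4.1 A gauge for the Dirac monopole

Our gauge fields interpolate between a Dirac monopole and the trivial connection. To do this cheaply, we need an $\mathrm{SU}(2)$ gauge in which the Dirac connection is small. Let $\omega$ be the area form of the unit sphere.

**Lemma 4.1.** *There are a smooth $\mathfrak{su}(2)$-valued 1-form $A_k$ on $S^2$ and a smooth map $n\colon S^2\to\mathfrak{su}(2)$ with $|n|=1$ such that*
$$
dn+[A_k,n]=0,\qquad F_{A_k}=k\,\omega\,n,\qquad |A_k|\le C\sqrt k .
$$

*Proof.* Use polar coordinates $(\theta,\varphi)$. Let $\mathcal L$ be the hermitian line bundle whose sections are the functions $z$ that are smooth away from the south pole and for which $e^{-\mathrm ik\varphi}z$ is smooth at the south pole. It carries the connection $\nabla=d-\mathrm ik\sin^2(\theta/2)\,d\varphi$, with curvature $-\frac{\mathrm i}2k\omega$.

Put $\nu=\lceil\sqrt k\,\rceil$ and $\theta_j=j\pi/\nu$ for $0\le j\le\nu$. Choose smooth functions $\zeta_j(\theta)\ge0$, supported in $|\theta-\theta_j|\le2\pi/(3\nu)$, with $\sum_j\zeta_j^2=1$ and $|\zeta_j'|\le C\nu$. Let $d_j$ be an integer nearest to $k\sin^2(\theta_j/2)$. Since $d_0=0$ and $d_\nu=k$, the functions
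$$
z_1=\sum_{j\text{ even}}\zeta_je^{\mathrm id_j\varphi},\qquad z_2=\sum_{j\text{ odd}}\zeta_je^{\mathrm id_j\varphi}
$$
are smooth sections of $\mathcal L$. The terms in each sum have disjoint supports, so $|z_1|^2+|z_2|^2=1$.

On the support of $\zeta_j$,
$$
\bigl|\nabla(\zeta_je^{\mathrm id_j\varphi})\bigr|\le C\nu+\frac{|d_j-k\sin^2(\theta/2)|}{\sin\theta}.
$$
If $0<j<\nu$, then $\sin\theta\ge1/(C\nu)$ there, and the mean value theorem bounds the numerator by $\frac12+Ck\nu^{-1}\sin\theta$. If $j=0$, the quotient equals $\frac k2\tan(\theta/2)\le Ck/\nu$. The case $j=\nu$ is symmetric. Thus $|\nabla z_1|+|\nabla z_2|\le C\sqrt k$.

The sections $(z_1,\bar z_2)$ and $(-z_2,\bar z_1)$ form a special unitary frame for $\mathcal L\oplus\mathcal L^{-1}$. Take $A_k$ to be the connection matrix in this frame, and $n$ to be the matrix of the parallel endomorphism $\frac12\operatorname{diag}(-\mathrm i,\mathrm i)$. ∎

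### 4.2 Solving the constraints

Put $t=1/r$, and pull $A_k$ and $n$ back to $\mathbb R^3\setminus\{0\}$. Let $\rho(t)\ge0$ and $\chi(t)\in[0,1]$ be smooth functions that vanish for large $t$. We require that $\rho$ is affine near $t=0$ with $\rho(0)=\alpha$, and that $\chi=1$ on the support of $\rho$. Consider the data
$$
g=\ell^2u^4\delta,\qquad A=\chi A_k,\qquad \Phi=\rho\,n,\qquad E=\frac qkB,\qquad K=0,\qquad\Pi=0 .
$$
Here $u>0$ is to be determined. The fields $A$ and $\Phi$ are smooth on $\mathbb R^3$, and $D\Phi=n\,d\rho$. The second constraint in (2.1) holds because $\langle B\times B\rangle=0$, and the third is the Bianchi identity. The first becomes
$$
-4\Delta u=t^4\bigl(fu^{-3}+\rho'^2u\bigr),\qquad f:=\frac{|F|_\delta^2}{k^2t^4}, \tag{4.1}
$$
where $\Delta$ is the euclidean laplacian and a prime denotes $d/dt$. The curvature is
$$
F=d\chi\wedge A_k+\chi F_{A_k}+(\chi^2-\chi)A_k\wedge A_k .
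$$
So $f=1$ where $\chi=1$, and $f=0$ where $\chi=0$. In general, Lemma 4.1 gives
$$
f\le C\bigl(1+t^2\chi'^2/k\bigr). \tag{4.2}
$$

**Lemma 4.2.** *Let $\bar u(t)\ge1$ be a Lipschitz function which is smooth near $t=0$, is constant for large $t$, and has $\bar u(0)=1$. Suppose that*
$$
-4\bar u''\ge f\bar u^{-3}+\rho'^2\bar u \tag{4.3}
$$
*in the sense of distributions. Then (4.1) has a smooth solution with $1\le u\le\bar u$. The resulting data are admissible, have charges $(k,q)$, and satisfy $m\le2\ell\,\bar u'(0)$.*

*Proof.* Since $\Delta\bar u=t^4\bar u''$, the function $\bar u$ is a bounded weak supersolution of (4.1) on $\mathbb R^3$. The constant 1 is a subsolution. The method of sub- and supersolutions [11, Section 9.3] gives a solution between them on each ball. By interior estimates, a subsequence converges to a smooth solution on $\mathbb R^3$.

We have $0\le u-1\le\bar u'(0)/r+O(r^{-2})$. Rescaled interior estimates on annuli then give $\partial^j(u-1)=O(r^{-1-j})$ for all $j$. Admissibility and the values of the charges follow.

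Finally, $u-1$ is the newtonian potential of the integrable function $-\Delta u$. The spherical mean of $r(u-1)$ therefore tends to $\beta=-\frac1{4\pi}\int\Delta u$, so $\beta\le\bar u'(0)$. The ADM mass of $g$ is $2\ell\beta$. ∎

We now describe two families of supersolutions.

### 4.3 Data with a long throat

The first family exists for every $\alpha$ and $k$, and approximates an extremal black hole from outside. Fix $\varepsilon>0$, and let $T\ge1$ be a parameter.

Choose $\rho$ so that $\rho=\alpha$ on $[0,T]$, $|\rho'|\le1/(2t)$ everywhere, and $\rho=0$ for $t\ge T'$. This is possible for some $T'>T$, because $\int^\infty dt/t$ diverges. Let $\chi$ pass from 1 to 0 on $[T',2T']$, with $|\chi'|\le2/T'$. By (4.2), $f\le C_0$ for a constant $C_0\ge1$ that does not depend on $T$. Put
$$
\bar u_1=\sqrt{1+t}+\varepsilon t,\qquad \bar u_2=1+L\sqrt t,\qquad L^4=2C_0 .
$$
The function $\bar u_1$ satisfies (4.3) for $t<T$, since $-4\bar u_1''=(1+t)^{-3/2}\ge\bar u_1^{-3}$. The function $\bar u_2$ satisfies (4.3) for all $t>0$. Indeed $-4\bar u_2''=Lt^{-3/2}$, and each of the two terms on the right of (4.3) is at most half of this.

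Now take $T$ so large that $\bar u_1>\bar u_2$ for $t\ge T/2$. Then $\bar u=\min\{\bar u_1,\bar u_2\}$ satisfies (4.3) for all $t>0$. For $t\ge2T'$ we replace $\bar u$ by the constant $\bar u(2T')$. This preserves (4.3), because the right-hand side vanishes there and $\bar u'$ jumps downwards. Near $t=0$ we have $\bar u=\bar u_1$, so Lemma 4.2 gives data with
$$
m\le\ell\,(1+2\varepsilon). \tag{4.4}
$$

### 4.4 Data with a thin wall

For the second family we assume that $\alpha<\pi/2$ and that $k$ is large. Put $\kappa=\cos\alpha$ and $t_0=\alpha/\kappa$, and define
$$
y(t)=\sqrt{\frac{\cos(\alpha-\kappa t)}{\kappa}},\qquad0\le t\le t_0 .
$$
The function $Y=y^2$ satisfies $Y''=-\kappa^2Y$ and $Y'^2+\kappa^2Y^2=1$. Since $-4y^3y''=Y'^2-2YY''$, it follows that
$$
-4y''=y^{-3}+\kappa^2y. \tag{4.5}
$$
Moreover $y$ is increasing, with $y(0)=1$, $y'(0)=\frac12\sin\alpha$ and $y'(t_0)=0$.

We switch off the fields in a wall of width $\tau=k^{-1/2}$, which is the relative thickness expected of a bag in flat space [19]. Let $t_1=t_0-\tau$. Choose $\rho$ equal to $\alpha-\kappa t$ on $[0,t_1]$ and to zero for $t\ge t_0-\tau/2$. Since $\rho(t_1)=\kappa\tau$, we can arrange that $|\rho'|\le C$. Let $\chi$ pass from 1 to 0 on $[t_0-\tau/2,t_0]$, with $|\chi'|\le C/\tau$. Then $f\le C$ by (4.2).

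For $\varepsilon\in(0,1]$ set
$$
\bar u=y+\varepsilon\sin(\kappa t/2)\qquad\text{on }[0,t_1].
$$
On this interval (4.5) gives $-4\bar u''=y^{-3}+\kappa^2\bar u$, which implies (4.3). Because $\kappa t_1/2<\pi/4$, we also have $\bar u'(t_1)\ge\kappa\varepsilon/4$.

Extend $\bar u$ as a $C^1$ function whose derivative decreases linearly to zero on $[t_1,t_0]$ and vanishes afterwards. In the wall $-4\bar u''\ge\kappa\varepsilon/\tau$, whereas the right-hand side of (4.3) is bounded by a constant $C_1$ independent of $k$ and $\varepsilon$. For large $k$ we may take $\varepsilon=C_1\tau/\kappa$. Lemma 4.2 then gives data with
$$
m\le\ell\,\bigl(\sin\alpha+C_1k^{-1/2}\bigr). \tag{4.6}
$$

These data contain no closed minimal surface when $k$ is large. To see this, extend $y$ by a constant for $t\ge t_0$. The solutions $u$ and the coefficients of (4.1) are uniformly bounded. So any sequence of solutions with $k\to\infty$ has a subsequence that converges in $C^1_{\mathrm{loc}}$. The limit $u_\infty$ satisfies $1\le u_\infty\le y$, and both $u_\infty$ and $y$ are weak solutions of
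$$
-4\Delta u=\mathbf 1_{\{t<t_0\}}\,t^4(u^{-3}+\kappa^2u).
$$
The non-negative function $h=1-u_\infty/y$ therefore satisfies $\operatorname{div}(y^2dh)\ge0$. It vanishes at infinity, so $h=0$ by the maximum principle.

The mean curvature of a coordinate sphere has the sign of $1+2r\partial_r\log u$. For $u=y$ this quantity equals 1 when $t\ge t_0$, and otherwise equals
$$
1-\kappa t\tan(\alpha-\kappa t).
$$
This is positive, since $\kappa t<\frac\pi2-(\alpha-\kappa t)\le\cot(\alpha-\kappa t)$. For large $r$ we have $|du|\le Cr^{-2}$ uniformly in $k$. Hence all coordinate spheres are strictly mean convex once $k$ is large, and the maximum principle excludes closed minimal surfaces.

### 4.5 Optimality of the bound

Let $\mathfrak m(k,q)$ be the infimum of $m$ over admissible data on $\mathbb R^3$ with charges $(k,q)$. Reversing the orientation changes the sign of $k$. Combining Theorem 3.2 with (4.4) and (4.6), we obtain the following result. The finitely many values of $k$ not covered by (4.6) are handled by (4.4).

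**Theorem 4.3.** *Let $G=\mathrm{SU}(2)$, $V=0$, $k\in\mathbb Z\setminus\{0\}$ and $q\in\mathbb R$.*

1. *If $\alpha\ge\pi/2$, then $\mathfrak m(k,q)=\sqrt{k^2+q^2}$.*
2. *If $\alpha<\pi/2$, then there is a constant $C_\alpha$ such that*
$$
\sin\alpha\le\frac{\mathfrak m(k,q)}{\sqrt{k^2+q^2}}\le\sin\alpha+\frac{C_\alpha}{\sqrt{|k|}} .
$$
*For large $|k|$, the upper bound is met by data with $K=0$ and no closed minimal surface.*

*In particular, the constant in Theorem 3.2 is optimal for every $\alpha$. The Gibbons–Hull inequality $m\ge\sqrt{k^2+q^2}$ holds for all admissible data if and only if $\alpha\ge\pi/2$.*

## 5 Gravitating magnetic bags

We now consider the static model of [5], in which the wall has zero thickness and $V=0$. Write the spacetime metric as
$$
-N^2(dx^0)^2+N^{-2}\gamma ,
$$
where $(M,\gamma)$ is asymptotically flat, with one end and no boundary, and $N>0$ tends to 1 at infinity. Let $\Omega\subset M$ be a non-empty compact domain with smooth boundary and connected complement.

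Inside $\Omega$, the metric $\gamma$ is flat and $N$ is constant. Outside $\Omega$ there is a scalar field $\rho$ tending to $\alpha$, and an abelian magnetic field $B=d\psi/N$ whose potential has a limit at infinity. These solve the static Einstein–Maxwell–scalar equations
$$
\begin{gathered}
\operatorname{Ric}(\gamma)=2N^{-2}(dN^2-d\psi^2)+2\,d\rho^2,\\
\Delta\log N=N^{-2}|d\psi|^2,\qquad\operatorname{div}(N^{-2}d\psi)=0,\qquad\Delta\rho=0,
\end{gathered} \tag{5.1}
$$
where all operators are those of $\gamma$. The fields are smooth up to the wall $\partial\Omega$ from each side. On the wall we require $\rho=\psi=0$, so the Higgs field vanishes and the magnetic field is normal. The wall carries no surface stress, in the sense that $N$ and $\gamma$ are $C^1$ across it.

We call such a configuration a *gravitating bag*. Its charge $k$ is the flux of $B$ divided by $4\pi$.

### 5.1 Bags of arbitrary shape

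Suppose that $\alpha<\pi/2$. Let $\gamma$ be the euclidean metric on $\mathbb R^3$, and let $\Omega$ be any domain as above. Let $\rho$ vanish on $\Omega$, be harmonic outside, and tend to $\alpha$. Then $\rho=\alpha-\alpha\operatorname{cap}(\Omega)/r+O(r^{-2})$, where $\operatorname{cap}(\Omega)$ is the capacity. Set
$$
N=\frac{\cos\alpha}{\cos\rho},\qquad\psi=\pm\cos\alpha\tan\rho . \tag{5.2}
$$
This is an application of the known method of composing a harmonic function with a null geodesic of the target space; see, for example, [9]. We have
$$
d\log N=\tan\rho\,d\rho,\qquad N^{-1}d\psi=\pm\sec\rho\,d\rho,\qquad N^{-2}d\psi=\pm\sec\alpha\,d\rho .
$$
All of the equations (5.1) follow from these formulae and $\Delta\rho=0$. The first formula also shows that $dN=0$ on the wall, so $N$ is $C^1$. Thus (5.2) is a gravitating bag. Computing the fluxes of $B$ and $dN$ at infinity gives
$$
|k|=\frac{\alpha\operatorname{cap}(\Omega)}{\cos\alpha},\qquad m=\alpha\operatorname{cap}(\Omega)\tan\alpha=|k|\sin\alpha . \tag{5.3}
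$$

### 5.2 Classification

**Theorem 5.1.** *Gravitating bags exist if and only if $\alpha<\pi/2$. In every gravitating bag, $\gamma$ is flat, $N$ and $\psi$ are given by (5.2), and $m=|k|\sin\alpha$. If $\alpha<\pi/2$, then every smooth compact domain in $\mathbb R^3$ with connected complement and capacity $|k|\cos(\alpha)/\alpha$ gives a bag of charge $k$.*

*Proof.* The existence statement was proved above. Consider any bag, and let $N_0$ be the value of $N$ on $\Omega$. By (5.1), the function $h=N^2-\psi^2$ satisfies
$$
\operatorname{div}(N^{-2}dh)=2\Delta\log N-2N^{-2}|d\psi|^2=0
$$
outside $\Omega$. It has a limit at infinity, and on the wall $h=N_0^2$ and $dh=0$. The maximum principle and the Hopf lemma imply that $h\equiv N_0^2$.

We may therefore write $N=N_0\sec\vartheta$ and $\psi=N_0\tan\vartheta$. The function $\vartheta$ and its limit at infinity lie in $(-\pi/2,\pi/2)$. Since $d\vartheta=N_0N^{-2}d\psi$, it is harmonic. It vanishes on the wall, so $\vartheta=\lambda\rho$ for a constant $\lambda$. The first equation in (5.1) becomes
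$$
\operatorname{Ric}(\gamma)=2(1-\lambda^2)\,d\rho^2 .
$$
By the Gauss equation, the normal-normal component of the Einstein tensor of $\gamma$ is determined by the first and second fundamental forms of the wall. These agree on the two sides. This component is zero from inside and $(1-\lambda^2)|d\rho|^2$ from outside. The Hopf lemma gives $d\rho\ne0$ on the wall, so $\lambda=\pm1$.

It follows that $\gamma$ is flat and that $\alpha=|\vartheta(\infty)|<\pi/2$. The condition $N\to1$ gives $N_0=\cos\alpha$, which proves (5.2). The flat metric $\gamma$ has zero mass, so $4\pi m$ is the flux of $dN$ at infinity. By (5.2), this is $4\pi|k|\sin\alpha$. ∎

In physical units $\alpha=\pi/2$ means $v=\sqrt\pi/(4\sqrt{G_N})$, which is the value found numerically in [5]. For a spherical bag, (5.2) and (5.3) give the area radius $|k|/\alpha$, also in agreement with [5].

Theorem 5.1 shows that all shapes survive the coupling to gravity, that they have the same mass at fixed charge, and that they attain the bound (1.1). By Theorem 3.3, every smooth static monopole with admissible, purely magnetic data has a strictly larger mass per unit charge. The case $k=1$ is the inequality conjectured in [5, equation (40)].

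## 6 Concluding remarks

We have shown that the ADM mass in minimally coupled Einstein–Yang–Mills–Higgs theory is bounded below by the monopole charge, and we have found the best constant that is independent of the charge and the potential. No smooth purely magnetic data set without boundary attains the bound at non-zero charge. The bound is approached by magnetic bags when $\alpha<\pi/2$, and by extremal black holes when $\alpha\ge\pi/2$.

Some questions remain. For $\alpha<\pi/2$ we have determined $\mathfrak m(k,q)$ only to leading order in the charge, and we do not claim that the error term in Theorem 4.3 is optimal. For a fixed non-zero potential the bound still holds, but its best constant may be larger.

The smooth fields constructed in Section 4 are initial data and need not be static. Our results suggest that, when $V=0$, static monopoles of large charge exist for every $\alpha<\pi/2$. Proving this would require a gravitational version of the constructions in [25, 26]. For $\alpha\ge\pi/2$, Theorem 3.3 shows that any smooth static monopole would be heavier than the extremal black hole of the same charge, but it does not rule such solutions out.
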